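\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nd}{\nabla_{\!\delta}}
\newcommand{\ul}{\underline}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ro}{\mathrm{Ro}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{The optimal time scale for water waves with\\ Coriolis forcing and topography}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study gravity water waves with vorticity, a Coriolis forcing, an uneven bottom and a variable surface pressure. At constant pressure, Melinand proved that solutions stay bounded, uniformly in the shallowness parameter $\mu$, up to times of order $1/\max(\eps,\beta,\eps/\Ro)$. For the same initial data and a smoother bottom, we reach times of order $1/\max(\eps,\beta\eps/\Ro,\mu\eps/\Ro)$. In two horizontal dimensions we show that the uniform bound fails on any longer time scale, in every regime of the parameters. Without rotation, we obtain the time $1/\eps$ for flows with vorticity over a large topography.
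\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

To justify an asymptotic model of water waves, one needs solutions of the full equations that stay bounded, uniformly in the small parameters, for as long as the model is to be used. The natural time is $1/\eps$, where $\eps$ measures the amplitude of the waves. For irrotational flows, Alvarez-Samaniego and Lannes \cite{AL} reached the time $1/\max(\eps,\beta)$, where $\beta$ measures the amplitude of the bottom, uniformly in the shallowness parameter $\mu$ (see also \cite{L}). The dependence on $\beta$ was removed by Bresch and M\'etivier \cite{BM} for the shallow water equations, by M\'esognon-Gireau \cite{MG} for irrotational waves with surface tension, and recently by Fradin and Melinand \cite{FM} for irrotational gravity waves.

Less is known for flows with vorticity, which cannot be avoided in a rotating fluid. Castro and Lannes \cite{CL} treated a flat bottom without rotation. Melinand \cite{M1} added a topography, a surface pressure and a Coriolis forcing with Rossby number $\Ro$, and obtained the time $1/\max(\eps,\beta,\eps/\Ro)$ at constant pressure. Without rotation and for $\beta=1$, Fradin \cite{F} reached the time $\log(1/\eps)$ for well-prepared data when $\mu\le\eps$, and stated the time $1/\eps$ as an open problem.

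This paper has three parts. Section \ref{s2} contains elliptic estimates that are uniform in $\mu$. In Section \ref{s3} we extend the existence time of \cite{M1}. In Section \ref{s4} we show that the new time is optimal.

\medskip

We use the nondimensionalization of \cite{M1} and set
\[
\delta=\sqrt\mu,\qquad f=\frac{\eps}{\Ro}.
\]
The fluid occupies $\Omega=\Omega_t=\{(X,z)\in\R^d\times\R:\ -1+\beta b(X)<z<\eps\zeta(t,X)\}$, with $d\in\{1,2\}$, and its depth is $h=1+\eps\zeta-\beta b$. Vector fields have three components, and for $d=1$ nothing depends on $y$. The horizontal gradient is $\nabla$. We put $\partial_3=\delta^{-1}\partial_z$ and $\nd=(\nabla,\partial_3)$, and $\dv$ and $\curl$ are built from $\nd$. The velocity is $u=(V,u_3)=(V,\delta w)$, the vorticity is $\omega=\curl u$, and the material derivative is
\[
D=\partial_t+\eps u\cdot\nd=\partial_t+\eps V\cdot\nabla+\eps w\partial_z .
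\]
Let $P(t,X)$ be the surface pressure, $F=-(\nabla P,0)$ and $Ju=(V^\perp,0)$. The equations are
\begin{equation}\label{E}
\left\{
\begin{aligned}
&Du+fJu+\nd p=F,\qquad \dv u=0 &&\text{in }\Omega_t,\\
&p=\zeta,\qquad D\zeta=w &&\text{at }z=\eps\zeta,\\
&w=\beta\nabla b\cdot V &&\text{at }z=-1+\beta b.
\end{aligned}
\right.
\end{equation}
In the notation of \cite{M1}, $u=\mathbf U^\mu/\sqrt\mu$ and $p=(\widetilde{\mathcal P}+z)/\eps$. The vorticity is the same as there, and so is the Rayleigh--Taylor coefficient
\[
\fa=1-\eps\,\partial_zp_{|z=\eps\zeta}=1+\eps\delta\,(Du_3)_{|z=\eps\zeta}.
\]
At each time, including $t=0$, $p$ solves the elliptic problem obtained from the divergence of the first equation, its normal trace at the bottom, and the condition $p=\zeta$. As in \cite{M1}, we assume
\begin{equation}\label{par}
0<\mu\le\mu_{\max},\qquad 0<\eps\le1,\qquad 0\le\beta\le1,\qquad 0\le f\le 1 .
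\end{equation}
For an integer $N\ge5$, we measure the solution and the pressure by
\[
\cS^N=|\zeta|_{H^N}+\|u\|_{L^2(\Omega)}+\|\nd u\|_{H^{N-1}(\Omega)},\qquad
\Pi=\sum_{j=0}^{2N}\sup_{t\ge0}|\partial_t^j\nabla P|_{H^{2N+2-j}} .
\]
Bounding $\cS^N$ is the same as bounding the energy $\mathcal E^N$ of \cite{M1} (see Subsection \ref{frame}).

\subsection{Main result}

\begin{thm}\label{main}
Let $N\ge5$ and let $b$ and $P$ be sufficiently regular. Suppose that, initially, $\cS^N$ is finite and $h$ and $\fa$ have positive lower bounds. Then \eqref{E} has a unique solution on $[0,T]$, with
\[
T=\min\left(\frac{T_0}{\max\left(\eps,\ \beta\frac{\eps}{\Ro},\ \mu\frac{\eps}{\Ro}\right)},\ \frac{T_0}{\Pi}\right),
\]
and $1/T_0$ and $\sup_{[0,T]}\cS^N$ are bounded independently of the parameters in \eqref{par}. For $d=2$ and $P=0$, no such bound holds on a longer time scale, along any sequence of parameters.
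\end{thm}

The complete statements are Theorems \ref{exist} and \ref{sharp}. The data need not be well prepared. Here are three regimes in which the time is new, for $P=0$.
\begin{itemize}
\item Without rotation and with $\beta=1$, it is $1/\eps$. This answers the question of \cite{F} for homogeneous fluids with vorticity.
\item In the Boussinesq regime $\eps,\beta=O(\mu)$, it is at least $1/\mu$ for every $f\le1$. The time available in \cite{M2} is $1/\max(\mu,f)$.
\item In the quasi-geostrophic regime $\Ro=\eps$ and $\beta,\mu=O(\eps)$, it is the advective time $1/\eps$. The time in \cite{M1} is of order one.
\end{itemize}

\begin{remark}
The initial data are those of \cite{M1}, but we use more derivatives of $b$ and $P$. In particular $\Pi$ replaces $|\nabla P|_{L^\infty_tH^N}$. The two are comparable when $P$ is a multiple of a fixed smooth profile. Optimality refers to the uniform bound: we do not claim that solutions blow up.
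\end{remark}

Horizontal derivatives of \eqref{E} produce errors of size $\beta$. Following \cite{MS,BM,MG}, we differentiate in time instead and recover space derivatives by ellipticity. We use $D$ rather than $\partial_t$, as is common in free boundary problems \cite{ChL,SZ,LL}. The operator $D$ is worth one space derivative for long waves and half a derivative for short waves. We therefore apply it $2N$ times, with a weight $\delta$ for each application beyond the $N$th. The vorticity needs a separate argument, since its equation contains a Coriolis term of size $f$. A boundary correction of the enstrophy reduces the effect of this term to $f\max(\beta,\mu)$.

We have seen only the abstract and fragments of \cite{FM}, and cannot compare the two methods. No novelty is claimed for irrotational flows without rotation.

\subsection{Notations}

\noindent - $Y_h$ and $Y_3$ are the horizontal and vertical parts of $Y$. We set $V^\perp=(-V_2,V_1)$, $\nabla^\perp=(-\partial_y,\partial_x)$ and $(\nd u)_{ij}=\partial_iu_j$. The multi-index $\alpha$ is always horizontal.

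\smallskip
\noindent - $\ul g$ and $g_b$ are the traces of $g$ at the surface and at the bottom. An integral with no domain is over $\R^d$. With $n=(-\eps\nabla\zeta,\delta^{-1})$ and $n_b=(-\beta\nabla b,\delta^{-1})$, Green's formula reads $\int_\Omega\dv Y=\int\ul Y\cdot n-\int Y_b\cdot n_b$.

\smallskip
\noindent - $D$ is tangent to both boundaries and acts on traces as $\partial_t+\eps V\cdot\nabla$. We have $\frac d{dt}\int_\Omega g=\int_\Omega Dg$ and, for traces, $\frac d{dt}\int g=\int(Dg+\eps g\nabla\cdot V)$. We write $g^{(k)}=D^kg$.

\smallskip
\noindent - $\|\cdot\|_m$ and $|\cdot|_m$ are the usual norms of $H^m(\Omega)$ and $H^m(\R^d)$, with no $\delta$ in them. For $g$ defined on $\Omega$, we set $|g|_m=|\ul g|_m+|g_b|_m$ and $[g]_m=\|g\|_m+\delta\|\nd g\|_m$.

\smallskip
\noindent - We always assume $|b|_{L^\infty}+|\nabla b|_{2N+3}+\Pi\le A$. Constants $C$ and nondecreasing functions $C(\cdot)$ depend only on $N$, $A$, $\mu_{\max}$ and a number $h_{\min}>0$.

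\smallskip
\noindent - A solution, or a set of data, is \emph{smooth} if all derivatives of $\zeta,u,p,\nabla b,\nabla P$ are square integrable in space, locally uniformly in time.

\section{The div-curl problem}\label{s2}

\subsection{Straightening the domain}

In this section time is frozen, $0\le m\le N-1$, and
\begin{equation}\label{H}
h\ge h_{\min}/2,\qquad \eps|\zeta|_N\le c_0 ,
\end{equation}
where $c_0\le1$ is a small constant with the same dependence as $C$. The smallness of $c_0$ is needed only in Propositions \ref{ell1} and \ref{ell2} and in Section \ref{s3}.

Let $S=\R^d\times(-1,0)$, $\sigma=z(h-1)+\eps\zeta$, $\Sigma(X,z)=(X,z+\sigma)$ and $\check g=g\circ\Sigma$. The norms of $g$ in $H^j(\Omega)$ and of $\check g$ in $H^j(S)$ are uniformly equivalent for $j\le N$. We define tangential derivatives by $(\bar\partial^\alpha g)\circ\Sigma=\partial^\alpha\check g$, and a function $\chi$ by $\check\chi=1+z$. Then
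\[
\nd=(\bar\nabla,0)+\nu\,\partial_3,\qquad \check\nu=(-\delta\nabla\sigma,1),\qquad (\partial_3g)\circ\Sigma=h^{-1}\partial_3\check g .
\]
The product rules in Sobolev spaces, and integration in $z$, give
\begin{gather}
\|[\nd,\bar\partial^\alpha]g\|_0\le C\|\partial_3g\|_{|\alpha|-1}\qquad(1\le|\alpha|\le N-1),\label{comm}\\
\|g\|_0+|g|_0\le C\big(|\ul g|_0+\delta\|\nd g\|_0\big).\label{poinc}
\end{gather}
We have $\nu\cdot\partial_3Y=\dv Y-\bar\nabla\cdot Y_h$ and $\nu\times\partial_3Y=\curl Y-(\bar\nabla,0)\times Y$, with $|\nu|\ge1$. So $\partial_3Y$ is a linear combination of $\bar\nabla Y$, $\dv Y$ and $\curl Y$, whose coefficients are smooth functions of $\nu$. Since $\partial_z=\delta\partial_3$, an induction on the number of vertical derivatives yields
\begin{equation}\label{vert}
\|\nd Y\|_m\le C\Big(\sum_{1\le|\alpha|\le m+1}\|\bar\partial^\alpha Y\|_0+\|\dv Y\|_m+\|\curl Y\|_m\Big).
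\end{equation}
Finally, consider a graph $z=\varrho(X)$ with normal $\mathsf n=(-\nabla\varrho,\delta^{-1})$, and let $\nabla$ act on traces. There $Y\cdot\nd=Y_h\cdot\nabla+(Y\cdot\mathsf n)\partial_z$ and $\dv Z=\nabla\cdot Z_h+\mathsf n\cdot\partial_zZ$. Hence
\begin{equation}\label{graph}
(Y\cdot\nd Z-Y\dv Z)\cdot\mathsf n=Y_h\cdot\nabla(Z\cdot\mathsf n)-(Y\cdot\mathsf n)\nabla\cdot Z_h+\nabla^2\varrho(Y_h,Z_h).
\end{equation}

\subsection{Three elliptic estimates}

The arguments below are classical (compare \cite{CL,L,M1}). We give them because the boundary data and the powers of $\delta$ matter. In the first estimate, the vertical component is prescribed at the surface.

\begin{prop}\label{ell1}
Let $g,g'$ be functions on $\Omega$. If $\ul Y_3=\delta\ul g$ and $Y_b\cdot n_b=g'_b$, then
\[
\|\nd Y\|_m\le C\big(\|Y\|_m+\|\dv Y\|_m+\|\curl Y\|_m+[g]_m+[g']_m\big).
\]
\end{prop}

\begin{proof}
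Subtracting $\delta(\chi g+(1-\chi)g')e_3$ from $Y$, we may assume $g=g'=0$. We integrate the identity
\[
|\nd Y|^2=|\dv Y|^2+|\curl Y|^2+\dv(Y\cdot\nd Y-Y\dv Y).
\]
By \eqref{graph}, each boundary contributes $\pm\int\big(2Y_h\cdot\nabla(Y\cdot\mathsf n)+\nabla^2\varrho(Y_h,Y_h)\big)$. The second term is at most $C|Y|_0^2\le C\|Y\|_0\|Y\|_1$. The first vanishes at the bottom. At the surface $Y\cdot n=-\eps\nabla\zeta\cdot Y_h$, so it is at most $Cc_0|\ul Y|_{1/2}^2\le Cc_0\|Y\|_1^2$. For small $c_0$ this proves the case $m=0$.

For $1\le|\alpha|\le m$, we apply that case to $\bar\partial^\alpha Y$. Its data are $g=0$ and $g'=\beta[\bar\partial^\alpha,\nabla b]\cdot Y_h$, with $[g']_0\le C\|Y\|_m$. By \eqref{comm} and \eqref{vert} we get the claim with the extra term $C\|\nd Y\|_{m-1}$, which is removed by induction on $m$.
\end{proof}

The second estimate is a Rellich inequality. We set $Y_\parallel=\ul Y_h+\eps\delta\,\ul Y_3\nabla\zeta$.

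\begin{prop}\label{ell2}
For every vector field $Y$,
\[
|Y|_m\le C\Big(\|Y\|_m+\|\dv Y\|_m+\|\curl Y\|_m+|Y_b\cdot n_b|_m+\min\big(|\ul Y_3|_m,|Y_\parallel|_m\big)\Big).
\]
\end{prop}

\begin{proof}
The field $Z=|Y|^2e_3-2Y_3Y$ satisfies $|\dv Z|\le2|Y|(|\dv Y|+|\curl Y|)$. By Green's formula for $\delta\chi Z$ and $\delta(1-\chi)Z$, the two integrals
\[
\int\big(|\ul Y_h|^2-\ul Y_3^2+2\eps\delta\,\ul Y_3\,\ul Y_h\cdot\nabla\zeta\big),\qquad
\int\big(|Y_b|^2-2\delta\,(Y_3)_b\,Y_b\cdot n_b\big)
\]
are bounded in absolute value by $C\|Y\|_0(\|Y\|_0+\delta\|\dv Y\|_0+\delta\|\curl Y\|_0)$. We use this for $\bar\partial^\alpha Y$, $|\alpha|\le m$. By \eqref{comm} and the trace theorem,
\[
\delta\|[\nd,\bar\partial^\alpha]Y\|_0+|[\partial^\alpha,\nabla b]\cdot(Y_h)_b|_0\le C\|Y\|_m .
\]
This gives the claim with $\ul Y_h$ in place of $Y_\parallel$. We conclude with $|\ul Y_h-Y_\parallel|_m\le Cc_0|\ul Y_3|_m$.
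\end{proof}

The third estimate concerns the Dirichlet problem.

\begin{prop}\label{ell3}
If $Y=G+\nd q$ and $\ul q=0$, then
\[
\|Y\|_m\le C\big(\|G\|_m+\|\dv Y\|_{(m-1)_+}+|Y_b\cdot n_b|_m\big).
\]
\end{prop}

\begin{proof}
Write $(\nd g)\circ\Sigma=\mathsf B\nd\check g$. The matrix $\mathsf P=h\mathsf B^T\mathsf B$ is uniformly positive. The field $Z=h\mathsf B^T\check Y=\mathsf P\nd\check q+h\mathsf B^T\check G$ satisfies $\nd\cdot Z=h(\dv Y)\circ\Sigma$. For $\varphi$ vanishing at $z=0$,
\[
\int_SZ\cdot\nd\varphi=-\int_Sh\,\varphi\,(\dv Y)\circ\Sigma-\int\varphi_{|z=-1}\,Y_b\cdot n_b .
\]
Take $\varphi=\partial^{2\alpha}\check q$ with $|\alpha|\le m$. Move $(|\alpha|-1)_+$ derivatives off $\varphi$ in the divergence term, and $|\alpha|$ derivatives in the other two. With \eqref{poinc}, this bounds $\|\nd\partial^\alpha\check q\|_{L^2}$ by the right-hand side of the claim plus $C\|[\partial^\alpha,\mathsf P]\nd\check q\|_{L^2}$. The commutator vanishes for $m=0$. Otherwise it is at most $C\|\nd q\|_{m-1}$, which is known by induction.

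The vector $\nd\check q$ is a linear function of $\nabla\check q$, $Z_3$ and $\check G$. Its vertical derivatives are therefore recovered one at a time from $\partial_z\nabla\check q=\delta\nabla\partial_3\check q$ and $\partial_zZ_3=\delta h(\dv Y)\circ\Sigma-\delta\nabla\cdot Z_h$.
\end{proof}

\section{Large time well-posedness}\label{s3}

\subsection{Framework}\label{frame}

We start from the following local theory. Initial velocities are always divergence free and tangent to the bottom.

\begin{thm}[{Melinand \cite[Theorem 3.6]{M1}}]\label{local}
Let $N\ge5$, $b\in L^\infty$, $\nabla b\in H^{N+1}$, $\nabla P\in W^{1,\infty}(\R^+;H^N)$, and assume \eqref{par}. Suppose that $\cS^N\le A$, $h\ge h_{\min}>0$ and $\fa\ge\fa_{\min}>0$ at $t=0$. Then \eqref{E} has a unique solution with $\cS^N$ bounded up to the time $T_1/\max(\eps,\beta,f,|\nabla P|_{L^\infty_tH^N})$. Moreover $1/T_1$ and $\sup\cS^N$ are bounded in terms of $N$, $A$, $\mu_{\max}$, $1/h_{\min}$, $1/\fa_{\min}$ and the above norms of $b$ and $P$.
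\end{thm}

In \cite{M1} this is stated for the equivalent Castro--Lannes formulation and the energy $\mathcal E^N$. Each of $\mathcal E^N$ and $\cS^N$ is bounded by a function of the other, uniformly in the parameters. This follows from \eqref{vert} and \cite[Theorems 2.8 and 2.11, Remarks 2.2 and 2.14, Propositions 2.16 and 2.17]{M1}. Both $\partial_th$ and $\partial_t\fa$ are $O(\eps)$, the latter by \cite[Proposition 3.4]{M1}. After reducing $T_1$ we thus also have $h\ge h_{\min}/2$ and $\fa\ge\fa_{\min}/2$.

Until Subsection \ref{concl}, we consider a smooth solution satisfying \eqref{H}. We set
\[
K=2N,\qquad\theta_s=\delta^{(s-N)_+},\qquad \eta=\eps+\Pi,\qquad\lambda=\max(\eps,f\beta,f\mu,\Pi).
\]
The inequalities $\theta_{s+1}\le C\theta_s$ and $\delta\theta_s\le C\theta_{s+1}$ will be used freely. Let $\cN$ be the sum, over $k,m\ge0$, of the quantities
\begin{subequations}\label{N}
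\begin{align}
&\theta_{k+m}\|u^{(k)}\|_m\ \text{ and }\ \theta_{k+m}|\zeta^{(k)}|_m, && k+2m\le K,\label{Na}\\
&\theta_{k+m}\|\nd p^{(k-1)}\|_m, && k+2m\le K,\ k\ge1,\label{Nb}\\
&\theta_{k+m}|u^{(k)}|_m, && k+2m\le K-1,\label{Nc}\\
&\theta_{k+m+1}\|\nd u^{(k)}\|_m, && k+2m\le K-2.\label{Nd}
\end{align}
\end{subequations}
Let $\cN_j$ be the same sum restricted to $k\le j$, so that $\cN_0$ is equivalent to $\cS^N$. The part of $\cN$ that energy estimates will control directly is
\[
\cT=\sum_{k=0}^K\theta_k\big(\|u^{(k)}\|_0+|\zeta^{(k)}|_0\big).
\]

We say that a function $g$, on $\Omega$ or on $\R^d$, has \emph{index} $a$ if $\theta_{a+m+1}\|g\|_{H^m}\le C(\cN)$ whenever $a+2m\le K-2$. By \eqref{N}:
\begin{itemize}
\item in $\Omega$, the functions $u^{(a)}$, $\nd u^{(a)}$ and $\nd p^{(a)}$ have index $a$;
\item on $\R^d$, the traces of $u^{(a)}$ have index $(a-1)_+$, $\nabla\zeta^{(a)}$ has index $a$, and $\nabla\ul V^{(a)}$ has index $a+1$.
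\end{itemize}
By Lemma \ref{prod}, indices add under multiplication.

\subsection{Material derivatives and the good unknown}

At the surface we have, for all $k\ge0$,
\begin{equation}\label{top}
\ul p^{(k)}=\zeta^{(k)},\qquad\ul u_3^{(k)}=\delta\zeta^{(k+1)} .
\end{equation}
The other equations commute with $D$ up to terms of size $\eta$.

\begin{lemma}\label{diff}
We have
\begin{subequations}
\begin{align}
&u^{(k+1)}+fJu^{(k)}+\nd p^{(k)}=R^1_k,\label{d1}\\
&\dv u^{(k)}=R^2_k,\qquad\curl u^{(k)}=f\partial_3u^{(k-1)}+R^3_k\quad(k\ge1),\label{d2}\\
&u^{(k)}_b\cdot n_b=(R^4_k)_b,\label{d3}\\
&u^{(k+1)}_\parallel+f(\ul V^{(k)})^\perp+\nabla\zeta^{(k)}=R^5_k,\label{d4}
\end{align}
\end{subequations}
where $R^2_0=R^4_0=0$ and
\begin{align*}
\theta_{k+m}\|R^1_k\|_m&\le\eta\,C(\cN_k), && k+2m\le K-1,\\
\theta_{k+m}\big(\|R^2_k\|_m+\|R^3_k\|_m+[R^4_k]_m\big)&\le\eps\,C(\cN_{k-1}), && k+2m\le K-1,\ k\ge1,\\
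\theta_{k+m}|(R^4_k)_b|_m&\le\eps\,C(\cN_{k-1}), && k+2m\le K,\ k\ge1,\\
\theta_{k+m+1}|R^5_k|_m&\le\eta\,C(\cN_k), && k+2m\le K-2.
\end{align*}
\end{lemma}

\begin{proof}
Iterating $D\nd g=\nd Dg-\eps(\nd u)\nd g$ gives
\begin{equation}\label{leib}
\begin{aligned}
D^k\nd g=\nd g^{(k)}&-\eps\sum_{a=0}^{k-1}\binom k{a+1}(\nd u^{(a)})\nd g^{(k-1-a)}\\
&+\sum_{r\ge2}\eps^r\sum_{a_0+\dots+a_r=k-r}c_{a_0\dots a_r}(\nd u^{(a_1)})\cdots(\nd u^{(a_r)})\nd g^{(a_0)},
\end{aligned}
\end{equation}
with integer coefficients. The same formula holds on the surface with $\nabla$ and $\ul V$. Also, $F^{(k)}$ is a linear combination of terms $\eps^r\partial_t^j\nabla^rF(V^{(a_1)},\dots,V^{(a_r)})$ with $j+r+\sum a_i=k$.

We apply $D^k$ to the first line of \eqref{E}, and $D^{k-1}$ to the curl of the momentum equation, which is $\curl u^{(1)}=f\partial_3u$. This gives \eqref{d1} and \eqref{d2}. Apart from $\partial_t^kF$, the remainders are sums of products of total index at most $k-1$, each with a factor $\eps$.

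Applying $D^k$ to the bottom condition gives \eqref{d3}, where $R^4_k$ is defined in all of $\Omega$ by
\begin{equation}\label{R4}
R^4_k=\eps\beta\sum_{a=0}^{k-1}\binom k{a+1}\nabla^2b\,(V^{(a)},V^{(k-1-a)})
+\beta\sum_{r\ge2}\eps^r\!\!\sum_{\sum a_i=k-r}\!\!c'_{a_0\dots a_r}\nabla^{r+1}b\,(V^{(a_0)},\dots,V^{(a_r)}).
\end{equation}
The products in $R_k^4$ and $\nd R^4_k$ have total index at most $k-1$ in $\Omega$. Those in $(R_k^4)_b$ have total index at most $(k-2)_+$.

The tangential trace of the momentum equation at the surface is
\begin{equation}\label{surf}
\ul V^{(1)}+\eps\delta\,\ul u_3^{(1)}\nabla\zeta+f\ul V^\perp+\nabla\zeta=-\nabla P .
\end{equation}
Applying $D^k$ gives \eqref{d4}. The remainder consists of $\ul F_h^{(k)}$, of $\nabla\zeta^{(k)}-D^k\nabla\zeta$, and of multiples of $\eps\delta\,\ul u_3^{(a+1)}D^{k-a}\nabla\zeta$ with $a\le k-1$. The products involved have total index at most $k$.

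All the bounds now follow from Lemma \ref{prod}(i). In each case the factors are controlled by the stated $\cN_j$.
\end{proof}

At order $K$, the remainder $R^2_K$ contains $\nd u^{(K-1)}$, which $\cN$ does not control. We remove this term by a change of unknown in the spirit of Alinhac's (see \cite{MR}). The same change removes the worst term at the bottom.

\begin{lemma}\label{good}
Let $U=u^{(K)}-(K+1)\eps\,u^{(K-1)}\cdot\nd u$, $g=\dv U$ and $\ell=U_b\cdot n_b$. Then $Dg=\eps\tr(B\,\nd u^{(K-1)})+g'$, where
\[
\|B\|_{W^{1,\infty}}\le C(\cN_{K-1}),\qquad
\theta_K\big(\|g\|_0+\|g'\|_0+|\ell|_0+|D\ell|_0\big)\le\eps\,C(\cN_{K-1}).
\]
\end{lemma}

\begin{proof}
By \eqref{leib}, the terms of $R^2_K$ that contain $u^{(K-1)}$ come from $a=0$ and $a=K-1$. Their sum is
\[
(K+1)\eps\tr(\nd u^{(K-1)}\nd u)=(K+1)\eps\dv(u^{(K-1)}\cdot\nd u).
\]
So $g$ is a combination of traces of products of matrices $\nd u^{(a_i)}$, with $a_i\le K-2$ and $\sum a_i\le K-1$, each with a factor $\eps$. In $Dg$, the terms containing $\nd u^{(K-1)}$ have the stated form, where $B$ is a combination of $\nd u^{(1)}$ and $\eps(\nd u)^2$. This matrix is bounded in $H^3\subset W^{1,\infty}$, because $\theta_5=1$. The other terms satisfy $a_i\le K-2$ and $\sum a_i\le K$. Lemma \ref{prod}(ii) then bounds $g$ and $g'$.

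At the bottom, \eqref{graph} with $Y=u^{(K-1)}$ and $Z=u$ gives
\[
\ell=R^4_K-(K+1)\eps\beta\,\nabla^2b\,(V^{(K-1)},V)+(K+1)\eps\,(\nabla\cdot V_b)\,R^4_{K-1}.
\]
By \eqref{R4}, $V^{(K-1)}$ cancels. The functions $\nabla\cdot V_b$ and $D(\nabla\cdot V_b)$ are bounded. Up to bounded coefficients and a factor $\eps$, both $\ell$ and $D\ell$ are thus sums of products of traces $V_b^{(a_i)}$, with $a_i\le K-1$ and $\sum a_i\le K$. For such a product $\sum(a_i-1)_+\le K-2$, and Lemma \ref{prod}(i) applies.
\end{proof}

The next two propositions compare space derivatives and material derivatives. The first will be used at $t=0$.

\begin{prop}\label{upper}
We have $\cN\le C(\cS^N)$.
\end{prop}

\begin{proof}
It suffices to show that $\cN_k\le C(\cN_{k-1})$ for $1\le k\le K$.

\emph{The surface.} Let $k+2m\le K$. If $k+m>N$, then $\theta_{k+m}|\zeta^{(k)}|_m=\theta_{k-1+m}|\ul u_3^{(k-1)}|_m\le\cN_{k-1}$. If $k+m\le N$, then $k-1+2m\le K-2$, and we use instead
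\[
\zeta^{(k)}=\ul w^{(k-1)}=\beta\nabla b\cdot V_b^{(k-1)}+(R^4_{k-1})_b+\int_{-1+\beta b}^{\eps\zeta}\partial_3u_3^{(k-1)}\,dz .
\]

\emph{The velocity and the pressure.} Let $k+2m\le K$. If $k+m\le N$, set $\varphi=\zeta^{(k-1)}(X)$. Otherwise $k\ge2$, and we set $\varphi=\delta^{-1}u_3^{(k-2)}$. In both cases $\ul\varphi=\ul p^{(k-1)}$ and $\theta_{k+m}\|\nd\varphi\|_m\le C\cN_{k-1}$, by \eqref{Na} and \eqref{Nd} respectively. By \eqref{d1},
\[
u^{(k)}=\nd(\varphi-p^{(k-1)})+\big(R^1_{k-1}-fJu^{(k-1)}-\nd\varphi\big).
\]
For $k<K$, Proposition \ref{ell3} and Lemma \ref{diff} bound $\theta_{k+m}\|u^{(k)}\|_m$. For $k=K$ we have $m=0$, and we apply Proposition \ref{ell3} to $U$, using Lemma \ref{good}. The terms \eqref{Nb} then follow from \eqref{d1}.

\emph{The gradient and the traces.} The terms \eqref{Nd} are bounded by \eqref{vert}, \eqref{d2} and the previous step. The terms \eqref{Nc} are bounded by Proposition \ref{ell2}, with \eqref{d2}, \eqref{d3}, and $u^{(k)}_\parallel$ given by \eqref{d4} at order $k-1$.
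\end{proof}

\begin{remark}\label{RT}
The step $k=1$ uses only the elliptic problem for $p$. Hence smooth initial data satisfying \eqref{H} obey $|\fa-1|\le\eps\,C(\cS^N)$.
\end{remark}

Conversely, $\cT$ and the vorticity control all of $\cN$.

\begin{prop}\label{lower}
We have $\cN\le C\big(\cT+\|\omega\|_{N-1}\big)+\eta\,C(\cN)$.
\end{prop}

\begin{proof}
We call a quantity \emph{controlled} if it is bounded by an expression of the form of the right-hand side. All the weighted remainders of Lemma \ref{diff} are controlled.

\emph{Interior terms.} Let $m\le N-1$. Suppose that the velocity terms in \eqref{Na} are controlled for all $k$ up to the Sobolev order $m$, which is true for $m=0$. By \eqref{d1}, so are the terms \eqref{Nb}. Let $k+2m\le K-2$. By \eqref{poinc} and \eqref{top},
\[
[p^{(k+1)}]_m\le C\big(|\zeta^{(k+1)}|_0+\|\nd p^{(k+1)}\|_{m-1}+\delta\|\nd p^{(k+1)}\|_m\big),
\]
where the middle term is absent if $m=0$. Since $\delta\theta_{k+m+1}\le C\theta_{k+m+2}$, the quantity $\theta_{k+m+1}[p^{(k+1)}]_m$ is controlled. Proposition \ref{ell1}, with $Y=u^{(k)}$, $g=p^{(k+1)}$ and $g'=R^4_k$, gives
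\[
\theta_{k+m+1}\|\nd u^{(k)}\|_m\le C\theta_{k+m+1}\|\curl u^{(k)}\|_m+\text{controlled terms}.
\]
The curl is $\omega$ for $k=0$, and $f\partial_3u^{(k-1)}+R^3_k$ for $k\ge1$. By induction on $k$, the terms \eqref{Nd} of order $m$ are controlled. So are, therefore, the velocity terms in \eqref{Na} of order $m+1$.

\emph{Boundary terms.} Suppose that the terms $\theta_{k+m}|\zeta^{(k)}|_m$ are controlled for a given $m\le N-1$, which is true for $m=0$. For $k+2m\le K-1$ we have
\[
\theta_{k+m}|\ul u^{(k)}_3|_m=\delta\theta_{k+m}|\zeta^{(k+1)}|_m\le C\theta_{k+m+1}|\zeta^{(k+1)}|_m .
\]
Proposition \ref{ell2} and the first step then control the terms \eqref{Nc} of order $m$. By \eqref{d4}, $\theta_{k+m+1}|\nabla\zeta^{(k)}|_m$ is controlled for $k+2m\le K-2$. This is the hypothesis at order $m+1$.
\end{proof}

\subsection{A priori estimate for the vorticity}

The products $f\beta$ and $f\mu$ arise in this subsection only.

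\begin{prop}\label{vort}
If $\cN\le M$ on $[0,t]$, then
\[
\|\omega(t)\|_{N-1}^2\le C\big(\cN(0)^2+\cN(t)\,|\ul V(t)|_{N-1}\big)+\lambda t\,C(M).
\]
\end{prop}

\begin{proof}
Here $O(x)$ denotes a term bounded by $xC(M)$, in $L^2$ if it is a function. Since $\partial_3u=\nd u_3-J\omega$, the vorticity equation reads
\begin{equation}\label{om}
(D+fJ)\omega=f\nd u_3+\eps\,\omega\cdot\nd u .
\end{equation}
We have $\|w\|_{N-1}\le C\cS^N$, because $w=\beta\nabla b\cdot V_b+\int_{-1+\beta b}^z\partial_3u_3$. The usual commutator estimate gives, for every derivative $\partial^\gamma$ in $(X,z)$ with $|\gamma|\le N-1$,
\begin{equation}\label{omg}
(D+fJ)\partial^\gamma\omega=f\nd\partial^\gamma u_3+O(\eps).
\end{equation}
As $J$ is skew-symmetric, $\frac d{dt}\|\omega\|^2_{N-1}=O(\eps+f)$. This proves the claim when $\beta+\mu\ge c_1$, for any fixed $c_1>0$. We now assume $\beta+\mu\le c_1$.

\emph{Step 1: reduction to pure derivatives.} A Fourier transform in $X$ and interpolation in $z$ show that the $H^{N-1}(S)$ norm of $\check\omega$ is bounded by the $L^2$ norms of $\partial_z^{N-1}\check\omega$ and of $\partial^\alpha\check\omega$, $|\alpha|\le N-1$. Moreover
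\[
\|\bar\partial^\alpha\omega-\partial^\alpha\omega\|_0\le C(c_0+\beta)\|\omega\|_{N-1},\qquad
\partial_z^{N-1}\omega_3=-\delta\,\partial_z^{N-2}\nabla\cdot\omega_h .
\]
For small $c_0$ and $c_1$, it follows that
\begin{equation}\label{pure}
\|\omega\|_{N-1}\le C\Big(\|\partial_z^{N-1}\omega_h\|_0+\sum_{|\alpha|\le N-1}\|\partial^\alpha\omega\|_0\Big).
\end{equation}

\emph{Step 2: vertical derivatives.} Incompressibility gives
\begin{equation}\label{zz}
\partial_z^2u_3=-\mu\,\nabla\cdot\partial_3V .
\end{equation}
Hence $\|\nabla\partial_z^{N-1}u_3\|_0\le C\mu\|\partial_3V\|_{N-1}$. The horizontal part of \eqref{omg} then yields
\begin{equation}\label{st2}
\frac d{dt}\|\partial_z^{N-1}\omega_h\|_0^2=O(\eps+f\mu).
\end{equation}

\emph{Step 3: horizontal derivatives.} For $|\alpha|\le N-1$,
\[
\frac12\frac d{dt}\|\partial^\alpha\omega\|_0^2=fI_\alpha+O(\eps),\qquad I_\alpha=\int_\Omega\nd\partial^\alpha u_3\cdot\curl\partial^\alpha u .
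\]
We have $(\nd u)\circ\Sigma=\nd\check u-h^{-1}(\delta\nabla\sigma,h-1)\otimes\partial_3\check u$. So $(\partial^\alpha\nd u)\circ\Sigma=\partial^\alpha\nd\check u+O(\eps+\beta)$, and the Jacobian $h$ is $1+O(\eps+\beta)$ in $L^\infty$. Up to $O(\eps+\beta)$, we may thus replace $u$ and $\Omega$ by $\check u$ and $S$ in $I_\alpha$. A curl is divergence free, so Green's formula in $S$ gives
\[
I_\alpha=\int\partial^\alpha\ul w\;\nabla^\perp\!\cdot\partial^\alpha\ul V-\int\partial^\alpha w_b\;\nabla^\perp\!\cdot\partial^\alpha V_b+O(\eps+\beta).
\]
Since $w_b=\beta\nabla b\cdot V_b$, the second integral is at most $C\beta|V_b|^2_{N-1/2}=O(\beta)$. Setting $v=\partial^\alpha\ul V$ and $a=\partial^\alpha\nabla\zeta$, we find
\[
I_\alpha=\int\nabla\partial^\alpha\ul w\cdot v^\perp+O(\eps+\beta).
\]
This integral is not small, but it is nearly a time derivative. By \eqref{surf} and the bound $|u^{(1)}|_{N-1}\le\cN$,
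\[
Dv=-fv^\perp-a+O(\eta).
\]
Also $Da=\nabla\partial^\alpha\ul w-\eps[\nabla\partial^\alpha,\ul V]\cdot\nabla\zeta$. The commutator is bounded in $H^{-1/2}$ and $v$ is bounded in $H^{1/2}$. We define
\[
\mathcal C_\alpha=\int\Big(a\cdot v^\perp+\frac f2|v|^2\Big).
\]
Since $a\cdot(-fv^\perp-a)^\perp=f\,a\cdot v$ and $fv\cdot(-fv^\perp-a)=-f\,a\cdot v$, we get
\[
\frac d{dt}\mathcal C_\alpha=\int\nabla\partial^\alpha\ul w\cdot v^\perp+O(\eta).
\]
Therefore
\begin{equation}\label{st3}
\frac d{dt}\Big(\frac12\|\partial^\alpha\omega\|_0^2-f\mathcal C_\alpha\Big)=O(\eta+f\beta).
\end{equation}
We integrate \eqref{st2} and \eqref{st3}, and conclude by \eqref{pure} and $|\mathcal C_\alpha|\le C\cN|\ul V|_{N-1}$.
\end{proof}

\subsection{Quasilinearization and a priori estimates}

\begin{prop}\label{energy}
If $\cN\le M$ on $[0,t]$, then $\cT(t)^2\le C\,\cT(0)^2+\eta(1+t)\,C(M)$.
\end{prop}

\begin{proof}
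By \eqref{poinc}, \eqref{top} and \eqref{N},
\begin{equation}\label{low}
\theta_k\big(\|u^{(k)}\|_0+|u^{(k)}|_0+\|p^{(k)}\|_0+|p^{(k)}|_0\big)\le C\cN,\qquad k\le K-1 .
\end{equation}

\emph{Orders $k\le K-1$.} We multiply \eqref{d1} by $u^{(k)}$ and use $\ul u^{(k)}\cdot n=D\zeta^{(k)}-\eps\nabla\zeta\cdot\ul V^{(k)}$. The Coriolis term drops out, and
\begin{align*}
\frac12\frac d{dt}\big(\|u^{(k)}\|_0^2+|\zeta^{(k)}|_0^2\big)
={}&\int_\Omega\big(u^{(k)}\cdot R^1_k+p^{(k)}R^2_k\big)+\int(p^{(k)}R^4_k)_b\\
&+\eps\int\zeta^{(k)}\Big(\nabla\zeta\cdot\ul V^{(k)}+\frac12\zeta^{(k)}\nabla\cdot\ul V\Big).
\end{align*}
By Lemma \ref{diff} and \eqref{low}, the right-hand side is at most $\eta\,\theta_k^{-2}C(M)$.

\emph{Order $K$.} Let $U,g,\ell$ be as in Lemma \ref{good}, and set
\[
v=u^{(K-1)},\qquad q=p^{(K-1)},\qquad Q=Dq-\eps\,v\cdot\nd p,\qquad\xi=\ul v\cdot n=\zeta^{(K)}-\eps\nabla\zeta\cdot\ul v_h .
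\]
Since $\theta_K=\delta\theta_{K-1}$, the bounds \eqref{low} and \eqref{Nb} give
\begin{equation}\label{spare}
\delta^{-1}\big(\|v\|_0+|v|_0+\|q\|_0+|q|_0\big)+\|\nd q\|_0\le C\theta_K^{-1}\cN .
\end{equation}
The factor $\delta^{-1}$ on the left will absorb the one contained in $n$, $n_b$ and $\nd$.

In formula \eqref{leib} for $D^K\nd p$, we write $(\nd v)\nd p=\nd(v\cdot\nd p)-(\nd^2p)v$. This gives
\[
DU+fJU+\nd Q=G,
\]
with
\[
G=F^{(K)}+K\eps(\nd u)\nd q-\eps(\nd^2p)v-(K+1)\eps(D+fJ)(v\cdot\nd u)+G' .
\]
Here $G'$ is a sum of products covered by Lemma \ref{prod}(ii), each with a factor $\eps$. The functions $\nd u$, $D\nd u$ and $\nd^2p=\nd(F-u^{(1)}-fJu)$ are bounded by $C(M)$ in $L^\infty$. The only product in $F^{(K)}$ of index larger than $K-2$ is $\eps\,v_h\cdot\nabla F$. Hence $\theta_K\|G\|_0\le\eta\,C(M)$.

At the surface $\eps\nd p=\delta^{-1}e_3-\fa\,n$ and $D\ul q=\delta^{-1}\ul v_3$, so $\ul Q=\fa\,\xi$. Consequently
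\begin{equation}\label{idK}
\frac12\frac d{dt}\|U\|_0^2=\int_\Omega U\cdot G-\int\fa\,\xi\;\ul U\cdot n+\int_\Omega Q\,g+\int Q_b\,\ell .
\end{equation}
We write $\approx$ for equality up to $\eta\,\theta_K^{-2}C(M)$. The first term is $\approx0$. For the second,
\[
\ul U\cdot n-D\xi=\eps\,\ul v_h\cdot D\nabla\zeta-(K+1)\eps\,\ul{(v\cdot\nd u)}\cdot n
\]
has $L^2$ norm at most $\eps\,\theta_K^{-1}C(M)$, by \eqref{spare}. Also $|D\fa|=\eps\delta|\ul u_3^{(2)}|\le\eps\,C(M)$. So
\[
\int\fa\,\xi\;\ul U\cdot n\approx\frac12\frac d{dt}\int\fa\,\xi^2 .
\]
We have no bound on $Dq$, so we integrate the last two terms of \eqref{idK} by parts in time. By Lemma \ref{good} and \eqref{spare},
\[
\int Q_b\,\ell\approx\frac d{dt}\int q_b\,\ell,\qquad
\int_\Omega Q\,g\approx\frac d{dt}\int_\Omega q\,g-\eps\int_\Omega q\tr(B\,\nd v).
\]
An integration by parts in space bounds the last term by
\[
C\eps\|B\|_{W^{1,\infty}}\big(\|\nd q\|_0\|v\|_0+\delta^{-1}\|q\|_0\|v\|_0+\delta^{-1}|q|_0|v|_0\big)\approx0 .
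\]
We have shown that $\frac d{dt}E_K\approx0$, where
\[
E_K=\frac12\|U\|_0^2+\frac12\int\fa\,\xi^2-\int_\Omega q\,g-\int q_b\,\ell .
\]
The same bounds, with $|\fa-1|\le\eps\,C(M)$, show that $E_K\approx\frac12\big(\|u^{(K)}\|_0^2+|\zeta^{(K)}|_0^2\big)$. It remains to multiply the estimate of order $k$ by $\theta_k^2$, sum over $k\le K$, and integrate in time.
\end{proof}

\subsection{Existence result}\label{concl}

\begin{thm}\label{exist}
Let $d\in\{1,2\}$, $N\ge5$ and $A,h_{\min},\fa_{\min}>0$, and assume \eqref{par}. Suppose that $h\ge h_{\min}$ and $\fa\ge\fa_{\min}$ at $t=0$, and that
\[
\cS^N(\zeta_0,u_0)+|b|_{L^\infty}+|\nabla b|_{H^{2N+3}}+\Pi\le A .
\]
Then \eqref{E} has a unique solution with data $(\zeta_0,u_0)$ and $\cS^N$ bounded on $[0,T]$, where
\[
T=\frac{T_0}{\max\left(\eps,\ \beta\frac\eps\Ro,\ \mu\frac\eps\Ro,\ \Pi\right)} .
\]
Moreover $1/T_0$ and $\sup_{[0,T]}\big(\cS^N+|1/h|_{L^\infty}\big)$ are bounded in terms of $N$, $A$, $\mu_{\max}$, $1/h_{\min}$ and $1/\fa_{\min}$ only.
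\end{thm}

\begin{proof}
Let $\eta_0>0$ be a small constant, fixed below. If $\eta\ge\eta_0$, then $T\le2T_0/\eta_0$, and Theorem \ref{local} gives the result for small $T_0$. We now assume $\eta\le\eta_0$.

\emph{Smooth data.} By Theorem \ref{local} and Lemma \ref{persist}, a smooth solution exists as long as $\cS^N$, $1/h$ and $1/\fa$ stay bounded. For small $\eta_0$, \eqref{H} holds at $t=0$, and Proposition \ref{upper} gives $\cN(0)\le M_0=C(A)$.

Let $M>M_0$, and suppose that $\cN\le M$ on $[0,t]$. If $\eta_0$ is small in terms of $M$, then \eqref{H} holds and $\fa\ge1/2$ on $[0,t]$. By the trace theorem and interpolation, $|\ul V|_{N-1}\le\kappa\cN+C_\kappa\cT$ for every $\kappa>0$. We combine Propositions \ref{lower}, \ref{vort} and \ref{energy} and take $\kappa$ small. This gives
\[
\cN(t)^2\le C_1M_0^2+(\eta_0+\lambda t)\,C(M),
\]
with $C_1\ge1$ independent of $M$. We choose $M^2=4C_1M_0^2$, and then $\eta_0$ and $T_0$ such that $(\eta_0+T_0)C(M)\le M^2/4$. Then $\cN(t)^2\le M^2/2$ if $\lambda t\le T_0$. By continuity, the solution exists and satisfies $\cN\le M$ on $[0,T_0/\lambda]$.

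\emph{General data.} Fix the parameters. Extend $u_0$ to $H^N(\R^{d+1})$, and mollify $\zeta_0,u_0,b,P$ into $\zeta^j,\tilde u^j,b^j,P^j$ without increasing $\Pi$. On the new domain $\Omega^j$, we have $\dv\tilde u^j\to0$ in $H^{N-1}$. The flux of $\tilde u^j$ through the new bottom tends to $0$ in $H^{N-1/2}$.

Fix $L>1+\sup|\zeta_0|$. On the strip $\{-1+\beta b^j<z<L\}$, let $\varphi^j$ vanish at $z=L$, let $\dv\nd\varphi^j$ equal the Stein extension of $\dv\tilde u^j|_{\Omega^j}$, and let $\nd\varphi^j$ have the same bottom flux as $\tilde u^j$. These strips are uniformly of class $C^{N+2}$. So $\nd\varphi^j$ is smooth and tends to $0$ in $H^N$.

The data $(\zeta^j,\tilde u^j-\nd\varphi^j)$ are smooth. For large $j$ they satisfy the hypotheses with $2A$, $h_{\min}/2$ and, by Remark \ref{RT}, $\fa_{\min}=1/2$. We take $\eta_0$ and $T_0$ adapted to these values. The corresponding straightened solutions are bounded in $L^\infty(0,T;H^N)$, and their time derivatives are bounded in $L^\infty(0,T;H^{N-1})$. A subsequence converges in $C([0,T];H^{N-1}_{\rm loc})$ to a solution with the same bounds. Uniqueness follows from Theorem \ref{local}.
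\end{proof}

\section{Optimality of the time scale}\label{s4}

\subsection{The context}

In this section $d=2$ and $P=0$, so that $\lambda=\max(\eps,f\beta,f\mu)$. Each of the three terms is the rate of a different mechanism of growth.

\begin{thm}\label{sharp}
Let $N\ge5$. There is $A=A(N,\mu_{\max})$ with the following property. Consider a sequence of parameters satisfying \eqref{par}, times $T_i$ with $\lambda_iT_i\to\infty$, and $M>0$. For all large $i$, there are smooth $b,\zeta_0,u_0$ satisfying the hypotheses of Theorem \ref{exist}, with $h_{\min}=\fa_{\min}=1/2$, for which \eqref{E} has no solution obeying
\begin{equation}\label{bd}
\cS^N+|1/h|_{L^\infty}\le M\quad\text{on }[0,T_i].
\end{equation}
\end{thm}

We argue by contradiction. Suppose that, along a subsequence, all such data have a solution satisfying \eqref{bd}. We drop the index $i$. Subsection \ref{shear} shows that $\eps T$ must be bounded, so that $\eps/\lambda\to0$. Replacing $T$ by $\min(T,(\eps\lambda)^{-1/2})$, we then have
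\begin{equation}\label{reg}
\lambda T\to\infty,\qquad T\to\infty,\qquad\eps T\to0 .
\end{equation}
Along a further subsequence, either $\lambda=f\mu$ or $\lambda=f\beta$. Subsections \ref{inert} and \ref{taylor} exclude these two cases. In both, the initial condition $\fa\ge1/2$ follows from $\eps\to0$ and Remark \ref{RT}.

\subsection{Shear in a steady vortex}\label{shear}

We use a short wave perturbation, in the spirit of \cite{FV,LH}. The parameters and $T$ are fixed in this subsection. Let $(r,\vartheta)$ be polar coordinates, and let $\gamma\in C_c^\infty(0,\infty)$ with $\gamma'(1)\ne0$. For $b=0$, the functions
\[
u^s=(\gamma(r)X^\perp,0),\qquad p^s=\zeta^s=-\int_r^\infty(\eps\gamma^2+f\gamma)(r')\,r'\,dr'
\]
form a steady solution with $\fa=1$. We take $\gamma$ so small that $|\zeta^s|\le1/4$ for all parameters. Let $a_0\neq0$ be a real bump function supported near $(x,y,z)=(1,0,-1/2)$. We consider the data
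\[
\zeta_0=\zeta^s,\qquad u_0=u^s+j^{-N-1}\curl\big(a_0\cos(jy)\,e_1\big),\qquad j\to\infty .
\]
For them $\fa\to1$, and $\limsup_j\cS^N$ is bounded independently of the parameters. So the solutions satisfy \eqref{bd} for large $j$. By compactness and the uniqueness in Theorem \ref{local}, the straightened solutions converge to the steady one in $C([0,T];H^s_{\rm loc})$ for every $s<N$. In particular $v=u-u^s\to0$ in $C^{N-2}$ on compact subsets of the fluid, uniformly in time. Since $\dv\nd p=f\omega_3-\eps\tr\big((\nd u)^2\big)$, the pressure is bounded in $H^{N+1}$ on such subsets.

Let $Da=D\Phi=0$, with $a(0)=a_0$ and $\Phi(0)=y$. These functions converge locally in $C^2$ to those transported by $u^s$. So the support of $a$ stays in a compact subset of the fluid, away from $r=0$. On it, $|\nabla\Phi|$ is bounded below and $\partial_z\Phi\to0$ in $C^1$.

The vector field $\mathcal X=\partial_r+\eps(t-T)\gamma'(r)\partial_\vartheta$ commutes with $\partial_3$ and with $\partial_t+\eps u^s\cdot\nd=\partial_t+\eps\gamma\partial_\vartheta$. Hence
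\[
D\mathcal X^Nu_3=-\partial_3\mathcal X^Np+\eps[v\cdot\nd,\mathcal X^N]v_3 .
\]
The commutator is a sum of products of two derivatives of $v$, each of order at most $N$, with total order at most $N+1$. One of the two has order at most $N-2$, so the commutator tends to $0$ locally in $L^2$. Let $L(t)=\int_\Omega(\mathcal X^Nu_3)\,a\,e^{\mathrm ij\Phi}$. Then
\[
L'(t)=\int_\Omega(\mathcal X^Np)\,(\partial_3a+\mathrm ij\,a\,\partial_3\Phi)\,e^{\mathrm ij\Phi}+o(1).
\]
One integration by parts gives $|\int_\Omega\phi\,e^{\mathrm ij\Phi}|=O(j^{-1})\|\phi\|_1$ for $\phi$ supported in the support of $a$. Thus $L'\to0$ uniformly on $[0,T]$.

At $t=T$ we have $\mathcal X=\partial_r$, so $|L(T)|\le C_NM\|a_0\|_0$. At $t=0$, the leading part of $u_3$ is $j^{-N}a_0\sin(jy)$, so
\[
|L(0)|\longrightarrow\frac12\Big|\int_\Omega\big(\sin\vartheta-\eps T\gamma'(r)\,x\big)^Na_0^2\Big| .
\]
When $\eps T$ is large, the limit is at least $c(\eps T)^N$, with $c>0$ independent of the parameters. So $\eps T$ is bounded in terms of $M$.

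\subsection{Inertial oscillations at the bottom}\label{inert}

Assume \eqref{reg} with $\lambda=f\mu$. From now on, the constants in $O(\cdot)$ may depend on $M$ but not on the parameters. Let $0\ne\varphi\in C_c^\infty(\R^2)$, and take
\[
b=0,\qquad\zeta_0=0,\qquad u_0=\big(\delta(1+z)\nabla^\perp\varphi,\,0\big).
\]
Let $s$ and $s_2$ be the traces of $\omega_h$ and $\partial_z^2\omega_h$ at $z=-1$. By \eqref{bd}, $s_2$ is bounded in $L^2$. By \eqref{om}, $\partial_t\omega_h+f\omega_h^\perp=f\nabla u_3+O(\eps)$ in $H^3(\Omega)$. At the bottom $u_3=0$ and $\partial_3V=-s^\perp$. With \eqref{zz}, we obtain
\[
\partial_ts+fs^\perp=O(\eps)\ \text{ in }H^2,\qquad
\partial_ts_2+fs_2^\perp=f\mu\,\nabla\nabla\cdot s^\perp+O(\eps)\ \text{ in }L^2 .
\]
The second oscillator is forced at its own frequency. Since $s(0)=-\nabla\varphi$, we have $s^\perp=\rho+O(\eps t)$ in $H^2$, where
\[
\rho=-\cos(ft)\nabla^\perp\varphi-\sin(ft)\nabla\varphi,\qquad\partial_t\rho+f\rho^\perp=0 .
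\]
It follows that
\[
\frac d{dt}\int s_2\cdot\rho=-f\mu\sin^2(ft)\,|\Delta\varphi|_0^2+O(\eps+f\mu\,\eps t).
\]
We have $fT\ge\lambda T/\mu_{\max}\to\infty$. By \eqref{reg}, the integral of the right-hand side over $[0,T]$ is $-f\mu T\big(\frac12|\Delta\varphi|_0^2+o(1)\big)$. It tends to $-\infty$, which contradicts the bound on $s_2$.

\subsection{Formation of a Taylor column}\label{taylor}

Assume \eqref{reg} with $\lambda=f\beta$. Let $b$ be smooth and radial, with $0\le b\le1/2$, $b'(r)<0$ for $0<r<1$, and $b=0$ for $r\ge1$. Let $V_0\in C_c^\infty(\R^2)^2$ be such that $\nabla^\perp\cdot V_0$ is not constant on the unit circle. We take $\zeta_0=0$, the horizontal velocity $V_0$, and $w_0=-\nabla\cdot\big((z+1-\beta b)V_0\big)$.

A bar now denotes the vertical average, and $h_0=1-\beta b$. Since $\partial_zp=-\delta Du_3$, we have $p=\zeta+\partial_t\Theta+O(\eps)$ in $H^{N-1}$, where $\Theta=\delta\int_z^{\eps\zeta}u_3$. The field $W=\overline{V+\nabla\Theta}$ is bounded in $H^1$. Averaging \eqref{E} gives, in $H^1$,
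\begin{equation}\label{avg}
\partial_t\zeta+\nabla\cdot(h_0\overline V)=O(\eps),\qquad
\partial_tW+f\overline V^\perp+\nabla\zeta=O(\eps).
\end{equation}
We take the curl of the second equation and eliminate $\nabla\cdot\overline V$ with the first. This gives, in $L^2$,
\begin{equation}\label{pv}
\partial_t\Big(\nabla^\perp\cdot W-\frac{f\zeta}{h_0}\Big)=-\frac{f\beta}{h_0}\,\nabla b\cdot\overline V+O(\eps).
\end{equation}
For $r>1$ the bottom is flat. There $\overline{\nabla\Theta}=\nabla\overline\Theta+O(\eps)$ in $H^1$, and hence $\nabla^\perp\cdot W=\nabla^\perp\cdot\overline V+O(\eps)$.

Along a subsequence, $f\to f_*$, $\beta\to\beta_*$, and the time averages of $(\zeta,\overline V)$ over $[0,T]$ converge weakly in $H^4\subset C^2$ to some $(\zeta_*,V_*)$. We integrate \eqref{avg} and \eqref{pv} over $[0,T]$, and divide by $T$ and by $f\beta T$ respectively. By \eqref{reg},
\[
\nabla\cdot\big((1-\beta_*b)V_*\big)=0,\qquad f_*V_*^\perp+\nabla\zeta_*=0,\qquad\nabla b\cdot V_*=0 .
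\]
For $0<r<1$, the last equation says that $V_*$ is azimuthal. The first then says that its azimuthal component is independent of $\vartheta$, and the second that $\zeta_*$ is radial. So the continuous function $q_*=\nabla^\perp\cdot V_*-f_*\zeta_*$ is radial in the unit disc, and is constant on the unit circle.

For $r>1$, \eqref{pv} gives $\nabla^\perp\cdot\overline V-f\zeta=\nabla^\perp\cdot V_0+O(\eps+\eps T)$ at all times in $[0,T]$. So $q_*=\nabla^\perp\cdot V_0$ there and, by continuity, on the unit circle. This contradicts the choice of $V_0$, and Theorem \ref{sharp} is proved. \qed

\appendix
\section{Useful estimates}

\begin{lemma}\label{prod}
Let $N\ge5$, $K=2N$ and $0\le a_0,\dots,a_r\le K-2$. Let $g_0,\dots,g_r$ be functions, all on $\Omega$ or all on $\R^d$, such that $\theta_{a_i+m+1}\|g_i\|_{H^m}\le M$ whenever $a_i+2m\le K-2$.
\begin{enumerate}
\item[(i)] If $\sum a_i\le a$ and $a+2m\le K-2$, then $\theta_{a+m+1}\|g_0\cdots g_r\|_{H^m}\le C_rM^{r+1}$.
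\item[(ii)] If $\sum a_i\le K$, then $\theta_K\|g_0\cdots g_r\|_{L^2}\le C_rM^{r+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider a term of the Leibniz formula with $m_i$ derivatives on $g_i$, and set $s_i=a_i+m_i$. We may assume that $a_i+2m_i$ is largest for $i=0$. For $i\ge1$ we then have $a_i+2m_i\le N-1$, so $a_i+2(m_i+2)\le K-2$. We bound the factor $i=0$ in $L^2$ and the others in $H^2\subset L^\infty$. The resulting power of $\delta^{-1}$ is
\[
e=(s_0+1-N)_++\sum_{i\ge1}(s_i+3-N)_+ .
\]
If the sum over $i\ge1$ vanishes, or if $s_0+1\ge N$, then $e\le(\sum s_i+1-N)_+$. Otherwise $s_i\ge N-2\ge3$ for some $i\ge1$, which forces $s_0\ge2$. In that case $e\le\sum_{i\ge1}s_i+3-N\le\sum s_i+1-N$. Thus $e\le(a+m+1-N)_+$ in all cases.

(ii) We proceed in the same way, with $m_i=0$. For $i\ge1$ we have $a_i\le N$, so the $H^2$ bound is available unless $N=a_0=a_i=5$. If the sum over $i\ge1$ vanishes, then $e\le N-1$. Otherwise $a_0\ge N-2$, and $e\le(a_0+2-N)+(\sum_{i\ge1}a_i+3-N)\le5\le N$. In the exceptional case, we bound the two factors of index $5$ in $H^1\subset L^4$, which costs $\delta^{-4}$.
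\end{proof}

The last lemma is qualitative. Its proof is the standard tangential energy estimate (compare \cite{MR,F}), in which the top norm appears linearly.

\begin{lemma}\label{persist}
Fix the parameters, and let $b$, $P$ and the initial data be smooth. The solution of Theorem \ref{local} remains smooth, and can be continued, as long as $\cS^N$ is bounded and $h$ and $\fa$ are bounded below by positive constants.
\end{lemma}

\begin{proof}
Theorem \ref{local} holds at every regularity $s\ge N$, and regularity in time follows from the equations. By induction on $s>N$, it suffices to prove the following. If $\cS^s$ is locally bounded on a finite interval $[0,T_*)$, and $\cS^{s-1}$, $1/h$, $1/\fa$ are bounded there, then $\cS^s$ is bounded there.

In this proof, constants may depend on these bounds, on the parameters, and on $s$, $b$ and $P$. We set $\Lambda=1+\cS^s$, and $R$ denotes a term with $L^2$ norm at most $C\Lambda$. The proof of Proposition \ref{ell3}, applied to $p-\zeta$ with Moser's product and commutator estimates, gives $\|p\|_{s-1}\le C$ and $\|p\|_s\le C\Lambda$. Also $|\partial_t\zeta|_{s-1}\le C\Lambda$, and $\fa$ is uniformly Lipschitz in $(t,X)$ by \cite[Proposition 3.4]{M1}.

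For $|\alpha|=s$, let $\dot g=\bar\partial^\alpha g-(\partial^\alpha\sigma\circ\Sigma^{-1})\,\partial_zg$. For $i\in\{t,x,y,z\}$, we apply $\partial^\alpha$ to $\partial_i\check g=(\partial_ig)\circ\Sigma+\partial_i\sigma\,(\partial_zg)\circ\Sigma$. The terms with $s+1$ derivatives of $\sigma$ cancel, and Moser's estimates give $\bar\partial^\alpha\partial_ig=\partial_i\dot g+R$ for $g=u$ and $g=p$. Hence
\[
D\dot u+\nd\dot p=R,\qquad\dv\dot u=R,\qquad\ul{\dot p}=\fa\,\partial^\alpha\zeta,\qquad D\partial^\alpha\zeta=\ul{\dot u}\cdot n+R .
\]
The bottom condition and the trace theorem give $|\dot u_b\cdot n_b|_{1/2}+|\dot p_b|_{-1/2}\le C\Lambda$. Green's formula then yields
\[
\frac d{dt}\Big(\|\dot u\|_0^2+\int\fa\,|\partial^\alpha\zeta|^2\Big)\le C\Lambda^2 .
\]
To justify this at the available regularity, note that in $S$ all first derivatives of $\dot u$, and all first space derivatives of $\dot p$, lie in $L^2_zH^{-1}_X$. A horizontal mollifier therefore makes the integrations by parts legitimate. Its commutators with the coefficients, which are Lipschitz, tend to zero by Friedrichs' lemma.

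The transport equation \eqref{om} gives $\frac d{dt}\|\omega\|_{s-1}^2\le C\Lambda^2$. Finally, the proof of \eqref{vert} with Moser's estimates gives
\[
\Lambda\le C\Big(1+\|\omega\|_{s-1}+\sum_{|\alpha|=s}\big(\|\dot u\|_0+|\partial^\alpha\zeta|_0\big)\Big).
\]
We conclude by Gronwall's lemma.
\end{proof}

\end{document}
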